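\documentclass[a4paper,11pt,twoside,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ve{\varepsilon}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary bound for sums of three powerful numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq q\geq r\geq 2$. We count the solutions of $a+b=c\leq B$
with $a$ being $p$-full, $b$ being $q$-full and $c$ being $r$-full.
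Browning and Verzobio used the determinant method to save a power of
$B$ over the trivial bound when $p-r$ and $q-r$ are fixed and $r$ is
large. We give a short proof of their theorem, which yields a power
saving whenever $1/p+1/q>1/r$. The only tools are Cauchy's inequality
and the divisor bound.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Additive equations in powerful numbers are among the basic test cases
for the theory of Campana points \cite{campana,PSTV}. A positive
integer is said to be $m$-full if it is divisible by the $m$th power
of each of its prime factors. We write $\cS_m$ for the set of these
integers and put $\cS_m(X)=\cS_m\cap[1,X]$. Given integers
$p\geq q\geq r\geq2$ and a real number $B\geq1$, let
\[
N(B)=\#\left\{(a,b,c)\in\cS_p(B)\times\cS_q(B)\times\cS_r(B):
a+b=c,\ \gcd(a,b,c)=1\right\}.
\]
In geometric terms, this is the counting function for the positive
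Campana points $(a:c)$ on the line $\PP^1$, with multiplicities
$p,q,r$ attached to $0,1,\infty$.

The case $p=q=r=2$ has received the most attention. Browning and Van
Valckenborgh \cite{BVV} conjectured an asymptotic formula of order
$B^{1/2}$ and proved that $N(B)\ll_\ve B^{3/5+\ve}$, an exponent
since lowered by Heath-Brown \cite{HB}. When $1/p+1/q+1/r<1$, on the
other hand, the $abc$ conjecture implies that $N(B)$ is bounded.
Very recently, Bernert and Diao \cite{BD} deduced the asymptotic
formula for $p=q=r=2$ from a form of Vojta's truncated conjecture
\cite[(2.1)]{BD}, whose proof they attribute to a preprint of OpenAI
\cite{OAI}. That statement contains the $abc$ conjecture, and so it
would also give the boundedness of $N(B)$. We have not examined
\cite{OAI} and make no use of it, our concern being with what can be
shown from first principles.

Since $a$ and $b$ determine $c$, one has the trivial bound
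$N(B)\ll_{p,q}B^{1/p+1/q}$. The main theorem of Browning and Verzobio
\cite[Theorem~1.1]{BV} concerns $p=r+u$ and $q=r+v$, with
$u\geq v\geq 0$ fixed and $r$ sufficiently large. It lowers the
trivial exponent by $r^{-2}+O_{u,v}(r^{-5/2})$. The purpose of this
note is to give a simple proof of that theorem, in the following form.

\begin{theorem}\label{t:main}
Let $\ve>0$ and suppose that $(p,q)=(r+u,r+v)$, where the integers
$u\geq v\geq0$ and $r\geq2$ satisfy $r^2>uv$. Then
\[
N(B)\ll_{\ve,u,v,r}B^{1/p+1/q-\eta_{u,v}(r)+\ve},
\]
with
\[
\eta_{u,v}(r)=\frac{r^2-uv}{r(r+u)(r+v)(r+v+2)}
=\frac1{r^2}+O_{u,v}(r^{-3}).
\]
\end{theorem}

This is a special case of Theorem~\ref{t:general}, which covers all
triples with $1/p+1/q>1/r$. In Theorem~\ref{t:large} we shall see
that a variant of the argument raises the saving to order $r^{-3/2}$.
The condition $\gcd(a,b,c)=1$ is never used, and all implied
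constants are effective.

\medskip

Both arguments rest on an estimate for the equation $m+n=wy^e$, in
which $m$, $n$ and $w$ run over arbitrary sets. For finite sets
$\cM,\cN\subset\ZZ$ and $\cW\subset\NN$, and an integer $e\geq2$, put
\[
T_e(\cM,\cN,\cW)=
\#\left\{(m,n,w,y)\in\cM\times\cN\times\cW\times\NN: m+n=wy^e\right\}.
\]

\begin{theorem}\label{t:pairs}
Let $\ve>0$, assume that $\cM\subset[-B,B]$, and put
$G=\#\cN\cdot\#\cW$. Then
\[
T_e(\cM,\cN,\cW)\ll_\ve G+B^\ve G^{1/2}\,\#\cM.
\]
\end{theorem}

The idea of following Cauchy's inequality with the divisor bound for
a difference of two powers is classical. It appears in the work of Hua
and Davenport on Waring's problem
\cite[Lemma~2.5 and Chapter~6]{vaughan}. The closest precedent is the
fourth moment argument of Bernert, Browning, Lichtman and
Ter\"av\"ainen \cite[Proposition~3.1]{BBLT} (see also
\cite{bernert}), of which Theorem~\ref{t:pairs} is an asymmetric
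version without exponential sums.

In \cite{BV}, all but three of the factors of $a,b,c$ are fixed, and
points are counted on each of the resulting surfaces
$a_1x^p+a_2y^q+a_3z^{r+k}=0$. The uniform estimate needed for this
\cite[Theorem~1.2]{BV} draws on Salberger's determinant method, the
Brownawell--Masser theorem and several bounds for integral points on
curves. It is followed by an optimisation over dyadic boxes. The
Fourier bound of \cite{BBLT} is mentioned there as a weaker substitute
on a single surface. Our observation is that one should not pass to
single surfaces at all: if the coefficient $w$ is left free, the
divisor bound recovers it together with $y$. We therefore have no need
of the estimate for generalized Fermat surfaces, which is of
independent interest and is not reproved here.

\section{Counting pairs of solutions}

In this section we prove Theorem~\ref{t:pairs}. By the divisor bound
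we mean the fact that a positive integer $d$ has $O_\ve(d^\ve)$
divisors, for any $\ve>0$.

For each of the $G$ pairs $(n,w)\in\cN\times\cW$, let $R=R(n,w)$ be
the number of $y\in\NN$ with $wy^e-n\in\cM$. Every integer $R\geq0$
satisfies $R\leq1+\sqrt{R(R-1)}$, and so Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
T_e(\cM,\cN,\cW)=\sum_{n,w}R\leq G+(2GE)^{1/2},
\qquad\text{where } E=\sum_{n,w}\binom R2.
\end{equation}
Here $E$ is the number of $(n,w,y,y')$, with $y>y'$, for which
$m=wy^e-n$ and $m'=w(y')^e-n$ both lie in $\cM$. Writing $h=y-y'$, we
have
\begin{equation}\label{eq:diff}
m-m'=w\left((y'+h)^e-(y')^e\right).
\end{equation}

Fix $m$ and $m'$, in one of at most $(\#\cM)^2$ ways. By
\eqref{eq:diff}, both $w$ and $h$ divide the positive integer
$m-m'\leq2B$, so there are $O_\ve(B^\ve)$ possibilities for $(w,h)$.
As $e\geq2$, the function $t\mapsto(t+h)^e-t^e$ is strictly increasing
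for $t>0$. Hence \eqref{eq:diff} now determines $y'$, and with it
$y=y'+h$ and $n=wy^e-m$. Thus $E\ll_\ve B^\ve(\#\cM)^2$, and
Theorem~\ref{t:pairs} follows from \eqref{eq:cauchy}. \qed

\section{Sums of three powerful numbers}

We first recall two standard facts, which go back to Erd\H{o}s and
Szekeres \cite{ES}. Any exponent that is at least $m$ is the sum of a
non-negative multiple of $m$ and one of $m,m+1,\dots,2m-1$. Hence
every $n\in\cS_m$ has a factorisation
\begin{equation}\label{eq:factor}
n=n_0^m n_1^{m+1}\cdots n_{m-1}^{2m-1},
\end{equation}
with $n_0,\dots,n_{m-1}\in\NN$. Summing first over $n_0$, we find that
\begin{equation}\label{eq:count}
\#\cS_m(X)\leq X^{1/m}\prod_{i=1}^{m-1}\zeta(1+i/m)\ll_m X^{1/m}.
\end{equation}
We can now prove the general result behind Theorem~\ref{t:main}.

\begin{theorem}\label{t:general}
Let $\ve>0$ and let $p\geq q\geq r\geq2$ be such that
\[
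\eta=\frac1{q+2}\left(\frac1p+\frac1q-\frac1r\right)
\]
is positive. Then $N(B)\ll_{\ve,p,q,r}B^{1/p+1/q-\eta+\ve}$.
\end{theorem}

\begin{proof}
By \eqref{eq:factor}, each $b\in\cS_q$ can be written as $b=wy^q$,
with $w\in\cS_{q+1}$ and $y\in\NN$. Fix one such representation for
each $b$, and put $K=B^{q(q+1)\eta}$.

Consider first the solutions with $w>K$. Applying \eqref{eq:count} in
each range $2^jK<w\leq2^{j+1}K$, we see that the number of available
$b\leq B$ is at most
\[
\sum_{\substack{w\in\cS_{q+1}\\ w>K}}\left(\frac Bw\right)^{1/q}
\ll_q B^{1/q}\sum_{j\geq0}(2^jK)^{\frac1{q+1}-\frac1q}
\ll_q B^{1/q-\eta}.
\]
There are $O_p(B^{1/p})$ choices for $a$, so these solutions number
$O_{p,q}(B^{1/p+1/q-\eta})$.

For the solutions with $w\leq K$, we write the equation as
$-a+c=wy^q$ and apply Theorem~\ref{t:pairs} with
\[
e=q,\qquad \cM=-\cS_p(B),\qquad \cN=\cS_r(B),\qquad \cW=\cS_{q+1}(K).
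\]
By \eqref{eq:count} and the definition of $\eta$, we have
$\#\cM\ll_p B^{1/p}$ and
\[
G\ll_{q,r}B^{1/r+q\eta}=B^{1/p+1/q-2\eta}.
\]
The number of these solutions is therefore
\[
\ll_{\ve,p,q,r}B^{\frac1p+\frac1q-2\eta}
+B^{\frac1p+\frac12\left(\frac1p+\frac1q\right)-\eta+\ve}
\ll B^{\frac1p+\frac1q-\eta+\ve},
\]
since $p\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
When $p=r+u$ and $q=r+v$ we have
\[
\frac1p+\frac1q-\frac1r=\frac{r^2-uv}{r(r+u)(r+v)}>0.
\]
Thus Theorem~\ref{t:general} applies, with $\eta=\eta_{u,v}(r)$.
\end{proof}

The proof of the main theorem is now complete. We end by showing that
Theorem~\ref{t:pairs} gives more when $r$ is large. Here we borrow from
\cite[Section~4]{BV} the idea of singling out the largest variable in
the factorisation of $c$. The inequality \eqref{eq:largest} below
plays the part of \cite[Lemma~4.3]{BV}, and a similar weighted product
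occurs in \cite[Section~5]{BBLT}.

\begin{theorem}\label{t:large}
Let $\ve>0$ and $p\geq q\geq r\geq2$. If $k>p-r$ is an integer with
$k(k-1)\leq2r$, then
\[
N(B)\ll_{\ve,p,q,r}B^{1/p+1/q-\theta+\ve},
\qquad\text{where }\theta=\frac12\left(\frac1p-\frac1{r+k}\right).
\]
\end{theorem}

\begin{proof}
Write $c\in\cS_r(B)$ as $\prod_{i=0}^{r-1}n_i^{r+i}$, using
\eqref{eq:factor}. Let $n_j$ be the largest of the $n_i$, and let
$P=n_0\cdots n_{r-1}$. Since $1+2+\dots+k\leq r+k$ by hypothesis, we
have
\begin{equation}\label{eq:largest}
P^{r+k}=c\prod_{i=0}^{r-1}n_i^{k-i}
\leq Bn_j^{1+2+\dots+k}\leq Bn_j^{r+k}.
\end{equation}
Hence $\prod_{i\neq j}n_i\leq B^{1/(r+k)}$. By the divisor bound, there
are $O_{\ve,r}(B^{1/(r+k)+\ve})$ tuples $(n_i)_{i\neq j}$ with this
property. Let $\cW_j$ be the set of values that
$\prod_{i\neq j}n_i^{r+i}$ takes on these tuples, so that
$c=wn_j^{r+j}$ for some $w\in\cW_j$.

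For each $0\leq j\leq r-1$, we apply Theorem~\ref{t:pairs} with
$e=r+j$, $\cM=\cS_q(B)$, $\cN=\cS_p(B)$ and $\cW=\cW_j$. Then
$G\ll_{\ve,p,r}B^{2/p-2\theta+\ve}$, and summing over $j$ gives
\[
N(B)\ll_{\ve,p,q,r}B^{2/p-2\theta+\ve}+B^{1/p+1/q-\theta+2\ve}.
\]
This suffices, since $p\geq q$, $\theta>0$ and $\ve$ is arbitrary.
\end{proof}

\begin{remark}
Take $p=r+u$, $q=r+v$ and $k=\lfloor\sqrt{2r}\rfloor$, with $r$ large
in terms of $u$. The saving in Theorem~\ref{t:large} is then
\[
\theta=\frac{k-u}{2(r+u)(r+k)}=\frac1{\sqrt2\,r^{3/2}}+O_u(r^{-2}).
\]
If $p=q=r\geq9$, the choice $k=4$ already gives
$\theta=\frac2{r(r+4)}\geq\frac4{r(3r-1)}$. Up to $\ve$, this attains
the exponent that the balanced range suggests in \cite[Section~1]{BV}.
\end{remark}

\begin{remark}
For $(p,q,r)=(r+2,r+1,r)$, Theorem~\ref{t:main} applies to every
$r\geq2$. The savings for $r=2,3,4,5$ are
\[
\frac1{60},\qquad\frac7{360},\qquad\frac1{60},\qquad\frac{23}{1680},
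\]
while those listed in \cite[Remark~4.5]{BV} are at most $\frac1{100}$.
Outside the setting of Theorem~\ref{t:main}, however,
\cite[Corollary~4.4]{BV} gives a power saving for some triples with
$1/p+1/q\leq1/r$, which Theorem~\ref{t:general} does not reach.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bernert}
C.~Bernert, The exceptional set in the $abc$ conjecture.
Preprint, 2025, arXiv:2506.13364.

\bibitem{BBLT}
C.~Bernert, T.~Browning, J.~D.~Lichtman and J.~Ter\"av\"ainen,
Bounds on the exceptional set in the $abc$ conjecture.
Preprint, arXiv:2410.12234.

\bibitem{BD}
C.~Bernert and Y.~Diao, Sums of three and four squarefull numbers.
Preprint, 2026, arXiv:2612.27163.

\bibitem{BVV}
T.~D.~Browning and K.~Van Valckenborgh, Sums of three squareful
numbers. \emph{Exp. Math.} \textbf{21} (2012), 204--211.

\bibitem{BV}
T.~Browning and M.~Verzobio, Sums of three powerful numbers.
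Preprint, 2026, arXiv:2608.24512.

\bibitem{campana}
F.~Campana, Fibres multiples sur les surfaces: aspects
g\'eom\'etriques, hyperboliques et arithm\'etiques.
\emph{Manuscripta Math.} \textbf{117} (2005), 429--461.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres, \"Uber die Anzahl der Abelschen Gruppen
gegebener Ordnung und \"uber ein verwandtes zahlentheoretisches
Problem. \emph{Acta Sci. Math. (Szeged)} \textbf{7} (1935), 95--102.

\bibitem{HB}
D.~R.~Heath-Brown, Counting square-full solutions to $x+y=z$.
Preprint, 2026, arXiv:2601.07817.

\bibitem{OAI}
OpenAI, Vojta's conjecture and strong Bombieri--Lang.
Preprint, 11 December 2026 (as cited in \cite{BD}).

\bibitem{PSTV}
M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado,
Campana points of bounded height on vector group compactifications.
\emph{Proc. Lond. Math. Soc.} \textbf{123} (2021), 57--101.

\bibitem{vaughan}
R.~C.~Vaughan, \emph{The Hardy--Littlewood method}. 2nd ed.,
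Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
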